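# A short proof that disconnection rules are sound, complete and universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result on disconnection rules in Lobski's thesis *Layered Monoidal Theories* says that their translation into chemical reactions is a functor which is faithful and full up to isomorphism. The existing proof computes and compares normal forms of terms. We give a proof without them. Once the set of untouched vertices is fixed, the terms form a groupoid, and a single exchange lemma shrinks every loop in it to a renaming of vertices, which is then trivial. It follows that eleven of the thirty-four defining equations are redundant. The thesis also allows ionic bonds at α-vertices, which the original version of the theorem excludes. There the statement needs two corrections, and the same proof gives the sharp result.

## 1 Introduction

A chemical reaction can be recorded by saying which part of a molecular graph changes and what it becomes. It can also be recorded as a sequence of local steps, each of which breaks or forms one bond or moves one electron. Gale, Lobski and Zanasi [2] organised the two descriptions into categories, $\mathbf{React}$ and $\mathbf{Disc}$, the second given by generators and equations. They showed that the translation $F:\mathbf{Disc}\to\mathbf{React}$ has three properties:

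- **soundness:** $F$ is a well-defined dagger functor;
- **completeness:** two terms with the same image under $F$ are provably equal;
- **universality:** every reaction is the image of a term, followed by an isomorphism.

This theorem is the main result of the second part of the thesis [1, Chapter 15], and it is the subject of this paper. The free-forgetful adjunctions in the first part of [1] are independent of it and are not treated here.

Nearly all the work lies in completeness. The proof in [1] sorts a term into ten blocks using nine commutation lemmas, standardises the block of renamings, and imposes eight further conditions to reach a normal form. A case analysis then shows that two normal forms of one reaction differ by six kinds of manipulation.

Our argument simplifies the graph and leaves the term unsorted. The image of a term records only which vertices the term never mentions, so we fix this set and make everything else invertible. It is then enough to show that loops are trivial, and we may base a loop at a graph in which nothing is left to disconnect. At such a graph every disconnection in the loop must cancel, and only renamings survive.

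### 1.1 Two classes of graphs

In [2], ionic bonds join atoms only; we call such graphs *plain*. In [1], an ionic bond may also end at an α-vertex. We treat both classes at once.

For plain graphs we prove the theorem with no change to its statement or its equations. For the larger class, completeness and universality are false as stated in [1] (Example 5.6). We prove completeness after adding one equation, which cannot be avoided, and we determine exactly which reactions universality holds for. Both corrections are vacuous for plain graphs.

### 1.2 Structure of the paper and summary of contributions

- **Sections 2 and 3** recall the definitions from [1, 2]. Only the equation $(\star)$ is new.
- **Section 4** proves a coherence statement from three lemmas. It replaces the normal form theory and is the main contribution.
- **Section 5** deduces soundness, completeness and universality. The redundancy of eleven equations and the corrections for non-plain graphs are new.
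- **Section 6** discusses related work and the origin of the ideas used.

No result of [1, 2] is assumed.

## 2 Chemical graphs and reactions

Fix a countably infinite set of *names* and a finite set of *labels*. Each label has a *valence* in $\mathbb N$, and there is a distinguished label $\alpha$ of valence $1$. Composition is written from left to right, with a semicolon.

**Definition 2.1 (Chemical graph).** A *labelled graph* $X$ has a finite set $V_X$ of names as vertices. Each vertex carries a label and an integer *charge*. Two distinct vertices are joined by no bond, by a *covalent* bond of order $1,2,3$ or $4$, or by an *ionic* bond. Vertices not labelled $\alpha$ are *atoms*. The graph is *chemical* if:

- **(G1)** at each vertex, the absolute value of the charge plus the total order of the covalent bonds is the valence;
- **(G2)** each α-vertex has charge $0$ or $-1$ and has at most one neighbour, which is an atom;
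- **(G3)** if an atom has ionic neighbours, they are either a single atom or a set of negative α-vertices, and its charge is non-zero and opposite to their net charge.

It is *plain* if no α-vertex has an ionic bond.

From now on, *graph* means a member of one fixed class: either the plain graphs or all chemical graphs.

**Definition 2.2 (Category of reactions).** The objects of $\mathbf{React}$ are the graphs. A morphism, or *reaction*, $(U_A,U_B,b,i):A\to B$ consists of

- subsets $U_A\subseteq V_A$ and $U_B\subseteq V_B$ of equal net charge,
- a label-preserving bijection $b$ from the atoms of $U_A$ to those of $U_B$,
- an isomorphism $i$ of the labelled graphs induced on $V_A\setminus U_A$ and $V_B\setminus U_B$,

such that the bond between an atom $u\in U_A$ and a vertex $v\notin U_A$ equals the bond between $b(u)$ and $i(v)$.

Call the vertices outside $U_A$ and $U_B$ *unchanged*. A composite leaves a vertex unchanged when the first reaction leaves it unchanged and the second leaves its image unchanged. The maps on atoms and on unchanged vertices are composed as functions. The dagger swaps the two subsets and inverts $b$ and $i$.

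Identities have empty subsets. Hence the isomorphisms of $\mathbf{React}$ are the reactions with $U_A=U_B=\emptyset$, that is, the isomorphisms of labelled graphs.

**Definition 2.3 (Agreement).** Graphs $A$ and $B$ *agree on* $K\subseteq V_A\cap V_B$ if they have the same labelled atoms, the same net charge, the same induced labelled graph on $K$, and the same bonds between $K$ and the atoms.

For fixed $K$ this is an equivalence relation. It says precisely that
$$\langle K\rangle:=(V_A\setminus K,\;V_B\setminus K,\;\mathrm{id},\;\mathrm{id}):A\to B$$
is a reaction. Such reactions compose by $\langle K\rangle;\langle L\rangle=\langle K\cap L\rangle$.

## 3 The category of disconnection rules

**Definition 3.1 (Disconnections).** A *disconnection* $d=d^U_D:X\to Y$ is an application of one of the four rules below. The names in $U$ and $D$ are pairwise distinct. The *superscripts* $U$ are vertices of $X$, and the *subscripts* $D$, if any, are not.

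| Rule | Applies when | Effect |
|---|---|---|
| $C^{uv}_{ab}$ | $u,v$ are covalently bonded atoms | lower the bond order by one; attach new neutral α-vertices $a$ to $u$ and $b$ to $v$ |
| $I^{uv}$ | $u$ is positive, $v$ is negative, and $v$ is the only ionic neighbour of $u$ | delete the bond |
| $E^u_{ab}$ | $u$ is a negative atom with no ionic bond | raise its charge by one; attach a new neutral α-vertex $a$ to $u$; add an isolated negative α-vertex $b$ |
| $E^{ua}$ | $u$ is a non-negative atom with no ionic bond, covalently bonded to the α-vertex $a$ | raise the charge of $u$ by one; delete the bond; make $a$ negative |

Here "attach" means by a single covalent bond. The restrictions on ionic bonds say exactly that the output is again a chemical graph. In [1, 2] they are implicit in the requirement that a rule be a partial endofunction on chemical graphs. A disconnection of a plain graph is plain.

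**Definition 3.2 (Terms).** A *term* is a composable, possibly empty, sequence of the following *generators* between graphs:

- a disconnection $d:X\to Y$, or its reverse $\bar d:Y\to X$, called a *connection*;
- $S^u:X\to X$, for $u\in V_X$;
- a *renaming* $R^{a\mapsto b}$, which gives an α-vertex $a$ of $X$ a name $b\notin V_X\setminus\{a\}$.

The *dagger* $\bar t$ of a term $t$ reverses the sequence, swaps $d$ with $\bar d$ and $R^{a\mapsto b}$ with $R^{b\mapsto a}$, and fixes $S^u$. Terms with the same domain and codomain are *parallel*.

In the equations below, $d$ and $h$ range over disconnections, $S^U$ is the composite of the $S^u$ with $u\in U$, and $d[b/a]$ is $d$ with the subscript $a$ replaced by $b$. Twenty-three of the equations of [1] can be grouped as follows:

$$
\begin{array}{lll}
\text{(S1)} & S^u;S^v=S^v;S^u, & S^u;S^u=S^u,\\
\text{(S2)} & S^u;R^{a\mapsto b}=R^{a\mapsto b};S^u, & S^u;d=d;S^u,\\
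\text{(S3)} & S^a;R^{a\mapsto b}=R^{a\mapsto b}=R^{a\mapsto b};S^b,\quad & d^U_D;S^u=d^U_D\ \ (u\in U),\\
\text{(R1)} & R^{a\mapsto a}=S^a, & R^{a\mapsto b};R^{b\mapsto c}=R^{a\mapsto c},\\
\text{(R2)} & R^{a\mapsto b};R^{c\mapsto e}=R^{c\mapsto e};R^{a\mapsto b}, &\\
\text{(R3)} & R^{b\mapsto c};R^{a\mapsto b}=S^b;R^{a\mapsto c}, &\\
\text{(D1)} & R^{a\mapsto b};d=d;R^{a\mapsto b}, & R^{a\mapsto b};E^{ub}=E^{ua};R^{a\mapsto b},\\
\text{(D2)} & d^U_D;R^{a\mapsto b}=d^U_D[b/a]\ \ (a\in D), & C^{uv}_{ab}=C^{vu}_{ba},\\
\text{(D3)} & d^U_D;\bar d^U_D=S^U, & \bar d^U_D;d^U_D=S^U;S^D,\\
\text{(D4)} & d;h=h;d. &
\end{array}
$$

The line (D4) collects seven equations of [1], which cover all pairs of rules. The other eleven equations, referred to as (X), are listed next. The last entry collects six of them.

$$
\begin{array}{ll}
d^{U'}_{ij};\bar h^U_{ab};R^{i\mapsto c};R^{j\mapsto e}=\bar h^U_{ab};d^{U'}_{ce},\quad &
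d^U_{ab};\bar d^U_{ce}=S^U;R^{c\mapsto a};R^{e\mapsto b},\\
d^U_{ab};\bar d^U_{cb}=S^U;R^{c\mapsto a}, &
d^U_{ab};\bar d^U_{ae}=S^U;R^{e\mapsto b},\\
E^{ua};\bar E^{ub}=S^u;R^{a\mapsto z};R^{b\mapsto a};R^{z\mapsto b},\quad &
\bar d;h=h;\bar d\ \ \text{ if } d=E^{uv}\text{ or }h=I^{wz}.
\end{array}
$$

We add one equation, which has no instances among plain graphs:
$$R^{a\mapsto b};I^{ub}=I^{ua};R^{a\mapsto b}.\tag{$\star$}$$

**Definition 3.3 (Disconnection category).** Let $\equiv$ be the least congruence on terms that is closed under the dagger and contains every instance of the above equations whose two sides are parallel terms. The category $\mathbf{Disc}$ has the graphs as objects and the terms modulo $\equiv$ as morphisms.

**Definition 3.4 (Untouched vertices).** A term $t:X\to Y$ *mentions* the names written in its generators. We write $\mathrm{Un}(t)$ for the set of vertices of $X$ that $t$ does not mention.

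A name that $t$ does not mention is a vertex of all the graphs along $t$ or of none. Therefore
$$\mathrm{Un}(t;s)=\mathrm{Un}(t)\cap\mathrm{Un}(s),\qquad \mathrm{Un}(\bar t)=\mathrm{Un}(t).\tag{1}$$

## 4 Coherence

Throughout this section we fix a finite set $K$ of names, and consider only graphs whose vertices include $K$. A *$K$-term* is a term $t$ with $K\subseteq\mathrm{Un}(t)$. The α-vertices outside $K$ are called *movable*. We show that parallel $K$-terms become equal once every vertex outside $K$ has been mentioned.

### 4.1 The groupoid of $K$-terms

**Lemma 4.1 (Absorption).** *Let $t:X\to Y$ be a term and $u\in V_X$. If $t$ mentions $u$, then $S^u;t\equiv t$. Otherwise $S^u;t\equiv t;S^u$.*

*Proof.* It suffices to treat generators, since $S^u$ can then be moved to the right until it meets the first generator mentioning $u$. All cases follow from (S1)–(S3) and their daggers, except the one where $t=\bar d$ and $u$ is a subscript of $d$. There (R1) and (D2) give $d;S^u\equiv d;R^{u\mapsto u}\equiv d$, and we take the dagger. ∎

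Let $e_X:=S^{V_X\setminus K}:X\to X$. For a $K$-term $t:X\to Y$, Lemma 4.1 and its dagger give
$$e_X;t\;\equiv\;t;S^{\mathrm{Un}(t)\setminus K}\;\equiv\;t;e_Y.\tag{2}$$

For $K$-terms $t,s:X\to Y$, define
$$t\sim s\quad\text{if}\quad e_X;t\equiv e_X;s.$$
By (2), the relation $\sim$ is compatible with composition on both sides. It is implied by $\equiv$, and (S1) gives $S^u\sim\mathrm{id}$ for $u\notin K$. By (R1) and (D3), the dagger of each generator is then its inverse. So **the $K$-terms modulo $\sim$ form a groupoid, in which $\bar t$ is the inverse of $t$.**

### 4.2 Renamings

A *$K$-isomorphism* is an isomorphism of labelled graphs that fixes every atom and every element of $K$. A renaming which is a $K$-term induces one.

**Lemma 4.2 (Renaming loops).** *If a $K$-term $\rho:X\to X$ consists of renamings, then $\rho\sim\mathrm{id}$.*

*Proof.* Choose a $K$-isomorphism $\psi:X\to Z$ such that the names of the movable vertices of $Z$ occur neither in $X$ nor in $\rho$. For a graph $Y$ along $\rho$ and a $K$-isomorphism $\varphi:Y\to Z$, let $\rho_\varphi:Y\to Z$ be the composite of the $R^{a\mapsto\varphi(a)}$ over all movable vertices $a$ of $Y$. By (R2) the order of the factors does not matter.

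Suppose a step $R^{a\mapsto b}:Y'\to Y$ of $\rho$ induces the $K$-isomorphism $\gamma$. Putting the factor $R^{b\mapsto\varphi(b)}$ first and using (R1), we get $R^{a\mapsto b};\rho_\varphi\equiv\rho_{\gamma;\varphi}$. Hence
$$\rho;\rho_\psi\equiv\rho_{\pi;\psi}$$
for some $K$-automorphism $\pi$ of $X$.

Call two movable vertices of $X$ *twins* if they have the same charge and the same set of neighbours. Swapping two twins is a $K$-automorphism. Since $\pi$ fixes the atoms, it sends each movable vertex to a twin, so it is a product of such swaps.

Let $a\ne b$ be twins, with images $x,y$ under a $K$-isomorphism $\varphi:X\to Z$. The terms $R^{a\mapsto x}$ and $R^{b\mapsto x};R^{a\mapsto b}$ are parallel, so (R3) and (R1) give
$$R^{a\mapsto x};R^{b\mapsto y}\;\sim\;R^{b\mapsto x};R^{a\mapsto b};R^{b\mapsto y}\;\equiv\;R^{b\mapsto x};R^{a\mapsto y}.$$
Thus precomposing $\varphi$ with a swap of twins does not change $\rho_\varphi$ up to $\sim$. We conclude that $\rho;\rho_\psi\sim\rho_\psi$, and cancel $\rho_\psi$. ∎

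### 4.3 Contracting loops

Define the *weight* of a graph as
$$(\text{total order of covalent bonds between atoms})+(\text{number of ionic bonds})+\sum_{\text{atoms}}(\text{valence}-\text{charge}).$$
It is non-negative by (G1). Each disconnection lowers it by one, each connection raises it by one, and the other generators preserve it. Accordingly, we call a $K$-term *ascending* if it contains no disconnection.

**Lemma 4.3 (Exchange).** *Let $w;h$ be a $K$-term, where $w$ is ascending and $h$ is a disconnection. Then $w;h$ is $\sim$-equivalent to a $K$-term of the form $w'$ or $h';w'$, where $w'$ is ascending and $h'$ is a disconnection.*

*Proof.* By induction on the length of $w$, it suffices to treat a single generator $w$. By (D2), $h$ equals a disconnection with fresh subscripts followed by renamings. So we may assume that the subscripts of $h$ occur neither in $w$ nor in its domain. If $w$ is $S^u$ or $R^{a\mapsto a}$, then $w\sim\mathrm{id}$. Three cases remain.

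**Case 1:** $w=R^{a\mapsto b}$ with $a\neq b$. If $b$ is not a superscript of $h$, then $w;h\equiv h;w$ by (D1). Otherwise $h$ is $E^{ub}$ or $I^{ub}$, and $w;h$ equals $E^{ua};w$ by (D1) or $I^{ua};w$ by $(\star)$.

**Case 2:** $w=\bar d$, where $d$ and $h$ use the same rule and the same set of superscripts. Note that $d$ and $h$ have the same domain. By (D2), $h\equiv d;\rho$ for a possibly empty sequence $\rho$ of renamings of the subscripts. Hence $w;h\sim\rho$.

**Case 3:** $w=\bar d$ for any other $d$. Again $d$ and $h$ have the same domain. We read off the following from Definition 3.1:

- no disconnection creates an ionic bond, changes a charge at an end of an ionic bond, or lowers the charge of an atom;
- an existing bond can be altered by only one of the rules, applied with its two ends as superscripts;
- the charge of a negative atom $u$ can be altered only by a disconnection of the form $E^u_{ab}$.

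So neither of $d$ and $h$ destroys the condition under which the other applies. They alter different bonds, add different vertices and shift charges by constants, so $d;h$ and $h;d$ are parallel. By (D4),
$$\bar d;h\;\sim\;\bar d;h;d;\bar d\;\equiv\;\bar d;d;h;\bar d\;\sim\;h;\bar d.$$
This has the required form. ∎

Call a graph *reduced* if no disconnection out of it is a $K$-term. Since disconnections lower the weight, every graph $X$ admits a $K$-term $X\to P$ with $P$ reduced.

**Proposition 4.4 (Coherence).** *Any two parallel $K$-terms $t,s:X\to Y$ satisfy $t\sim s$.*

*Proof.* Choose a $K$-term $p:X\to P$ with $P$ reduced. Every $K$-term with domain $P$ is equivalent to an ascending one. This follows by induction on length from Lemma 4.3, because the alternative $h';w'$ cannot occur at $P$.

In particular, the loop $\bar p;t;\bar s;p:P\to P$ is equivalent to an ascending loop. An ascending loop returns to its initial weight, so it contains no connection either. After deleting the generators $S^u$ it consists of renamings, and is therefore trivial by Lemma 4.2. Cancelling in the groupoid gives $t\sim s$. ∎

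## 5 From disconnections to reactions

The domain and codomain of a generator $g$ agree on $\mathrm{Un}(g)$, by inspection. By (1), the same holds for every term, so we may define
$$F(t):=\langle\mathrm{Un}(t)\rangle.$$
The two subsets of this reaction are $(\{u\},\{u\})$ for $S^u$, $(\{a\},\{b\})$ for $R^{a\mapsto b}$, and $(U,U\cup D)$ for $d^U_D$. By (1), $F$ preserves composition and daggers, and it clearly preserves identities. It is therefore the translation denoted by $R$ in [1, 2].

**Proposition 5.1 (Soundness).** *$F$ is a dagger functor $\mathbf{Disc}\to\mathbf{React}$.*

*Proof.* We need the two sides of each equation to mention the same vertices of their common domain. The only names that can occur on just one side are:

- the intermediate names $b$ in (R1) and $z$ in (X);
- subscripts of the initial disconnection in (D2), (D3) and (X).

When such a name does occur on just one side, the typing of that side forces it to lie outside the domain. ∎

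**Theorem 5.2 (Completeness).** *Parallel terms $t,s:X\to Y$ satisfy $t\equiv s$ if and only if $F(t)=F(s)$.*

*Proof.* One direction is soundness. For the other, put $K:=\mathrm{Un}(t)=\mathrm{Un}(s)$. By (2) and Proposition 4.4,
$$t\;\equiv\;e_X;t\;\equiv\;e_X;s\;\equiv\;s,$$
as required. ∎

**Corollary 5.3.** *The eleven equations* (X) *follow from the other equations of Section 3.*

*Proof.* They are preserved by $F$, and the derivation of $t\equiv s$ from $F(t)=F(s)$ does not use them. ∎

For universality we need a condition that only matters for non-plain graphs.

**Definition 5.4 (Admissible reaction).** Let $U\subseteq V_X$. An α-vertex $a\in U$ is *locked* in $U$ if it is ionically bonded to an atom which lies outside $U$ or has a second ionic neighbour. A reaction $(U_A,U_C,b,i):A\to C$ is *admissible* if each atom of $A$ has as many neighbours locked in $U_A$ as its image, under $b$ or $i$, has neighbours locked in $U_C$.

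Plain graphs have no locked vertices, so every reaction between them is admissible.

**Theorem 5.5 (Universality).** *A reaction $r:A\to C$ equals $F(t);\iota$ for some term $t$ and isomorphism $\iota$ if and only if it is admissible. In particular, every reaction between plain graphs has this form.*

*Proof.* Write $r=(U_A,U_C,b,i)$ and $K:=V_A\setminus U_A$. For an atom $u$ of a graph $X$ containing $K$, let $\ell_X(u)$ be the number of its neighbours locked in $V_X\setminus K$.

Every $K$-term preserves $\ell$. Indeed, only $I^{uv}$ and $\bar I^{uv}$ remove or create an ionic bond, and that bond locks nothing, since $u\notin K$ and $u$ has no other ionic neighbour. If $r=F(t);\iota$, then $\mathrm{Un}(t)=K$, so $r$ is admissible.

Conversely, let $r$ be admissible. Rename the vertices of $C$ along $b^{-1}$ and $i^{-1}$, giving fresh names to the α-vertices of $U_C$. This yields a graph $B$ and an isomorphism $\iota:B\to C$ with $r=\langle K\rangle;\iota$ and $\ell_A=\ell_B$. Choose $K$-terms $p:A\to P$ and $q:B\to Q$ with $P$ and $Q$ reduced. Then $P$ and $Q$ agree on $K$, and $\ell_P=\ell_Q$. We show that they are $K$-isomorphic.

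*Bonds.* In a reduced graph no two atoms outside $K$ are bonded, and every movable vertex with an ionic bond is locked; otherwise a rule $C$ or $I$ would apply. So $P$ and $Q$ have the same bonds among non-movable vertices, and each atom has the same number of movable ionic neighbours in both.

*Charges.* These coincide on $K$, so let $u\notin K$ be an atom. Its ionic neighbours lie in $K$ or are movable of charge $-1$. If it has any, (G3) gives it the same charge in $P$ and $Q$. If it has none, then it is non-negative and has no movable neighbour, since neither $E$-rule applies. In that case (G1) gives it the same charge in both.

*Movable vertices.* By (G1), each atom now has the same number of movable covalent neighbours in $P$ and $Q$. The remaining movable vertices are isolated and negative, and their numbers coincide because the net charges do.

Hence $P$ and $Q$ are $K$-isomorphic. Passing through fresh names, we obtain a $K$-term $\rho:P\to Q$ made of renamings. The term
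$$t:=e_A;p;\rho;\bar q:A\to B$$
has $\mathrm{Un}(t)=K$, so $F(t);\iota=r$. ∎

**Example 5.6 (Both corrections are needed).** Let $A$ consist of an atom $u$ of valence $1$ and charge $+1$, such as $\mathrm{Na}^+$, ionically bonded to a negative α-vertex $a$. This is a chemical graph in the sense of [1].

1. For a fresh name $b$, the two sides of $(\star)$ are parallel terms out of $A$ with the same image under $F$. For these particular names $u$ and $a$, count the occurrences of $I^{ua}$ in a term minus those of $\bar I^{ua}$. Every equation other than $(\star)$ preserves this number, while the two sides of $(\star)$ give $0$ and $1$. So completeness fails without $(\star)$.
2. Let $B$ be $A$ with its bond deleted. Then $\langle\{u\}\rangle:A\to B$ is a reaction, and $a$ is locked in $A$ but not in $B$. So this reaction is not admissible, and universality fails for it.

## 6 Discussion

The proof uses three features of the disconnection rules: they terminate, they are compatible with renaming, and two of them applied to the same graph either coincide up to renaming or commute. The equations (X), which relate a connection to a disconnection, follow from these by inverting one side of a square.

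### 6.1 Related work

**Disconnection rules.** The theorem, the categories and all equations except $(\star)$ are due to Gale, Lobski and Zanasi [2], in the form given in [1]. Their normal form argument is the only earlier proof we know of. Three of its ideas reappear here: passing through fresh names to reorganise renamings, commuting a disconnection to the left, and proving universality by disconnecting everything and reconnecting. The difference is that we commute disconnections towards a reduced graph, where they must vanish, so no terms have to be sorted or compared.

**Coherence from confluence.** The principle that termination and commuting confluence diagrams make all loops contractible goes back to Newman [5]. It was developed by Squier, Otto and Kobayashi [6]; see Kraus and von Raumer [7] for a recent account. Proposition 4.4 is an argument of this kind, carried out modulo renaming.

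**Reversible computation.** Lemma 4.3 is analogous to the parabolic lemma of Danos and Krivine [3]. Lanese, Phillips and Ulidowski [4] derive that lemma, and the equivalence of parallel computations, from a square property, independence of backward steps and well-foundedness.

**Idempotents.** The passage from $\equiv$ to $\sim$ is the standard device of splitting idempotents, applied to the $e_X$. It is what makes the confluence method available, since the generators of $\mathbf{Disc}$ are not themselves invertible.

### 6.2 Future work

Over the larger class of graphs, it would be natural to adjust the definitions so that no admissibility condition is needed. Theorem 5.5 suggests two changes: a rule that breaks all ionic bonds at an atom simultaneously, and a requirement that reactions preserve the number of ionic bonds at each unchanged atom. We also leave open whether the equations that remain after Corollary 5.3 are independent.
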